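# A one-page proof of the Breton–Houdré theorem on longest common increasing subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breton and Houdré proved that the length of the longest common weakly increasing subsequence of two uniform random words, centred and scaled, converges to a max–min functional of two Brownian motions. We derive this from Donsker's theorem and one counting identity. The proof is pathwise and allows the two words to be dependent. The same argument, combined with the minimax theorem, gives the limit law for any number of words with different letter distributions.

## 1. The theorem and its earlier proofs

Fix $m\ge2$. Let each of $X=(X_j)_{j\ge1}$ and $Y=(Y_j)_{j\ge1}$ be a sequence of i.i.d. uniform letters from $\{1,\dots,m\}$. Let $L_n$ be the greatest length of a weakly increasing word that is a subsequence of both $X_1\cdots X_n$ and $Y_1\cdots Y_n$. Put
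$$a=n/m,\qquad \Delta=\{t=(t_0,\dots,t_m):0=t_0\le t_1\le\dots\le t_m=1\}.$$
Let $S^X:[0,1]\to\mathbb R^m$ be the polygonal path with vertices
$$S^X_i(j/n)=\frac1{\sqrt a}\sum_{r=1}^{j}\Big(\mathbf 1_{\{X_r=i\}}-\frac1m\Big),\qquad 0\le j\le n,$$
and define $S^Y$ in the same way. We suppress the dependence of these paths on $n$.

**Theorem 1** (Breton–Houdré [2]). *Suppose that the pairs $(X_j,Y_j)$ are i.i.d. or, more generally, that $(S^X,S^Y)$ converges in law. Then*
$$\frac{L_n-n/m}{\sqrt{n/m}}\ \Longrightarrow\ \max_{t\in\Delta}\ \min_{w=1,2}\left(-\frac1m\sum_{i=1}^mB_w^{(i)}(1)+\sum_{i=1}^m\big(B_w^{(i)}(t_i)-B_w^{(i)}(t_{i-1})\big)\right),\tag{1}$$
*where $B_1$ and $B_2$ are standard $m$-dimensional Brownian motions. They are independent if $X$ and $Y$ are independent, and equal if $X=Y$.*

*For an arbitrary joint law of $X$ and $Y$, every subsequence has a further subsequence along which (1) holds for some pair of standard Brownian motions.*

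The statement in [2] leaves the joint law of $X$ and $Y$ unspecified, and the authors note that the dependence passes to the limit. The formulation above makes this precise. Subsequences are unavoidable for arbitrary joint laws, as the remark in Section 2 shows.

**Earlier proofs.** The case $X=Y$ goes back to Kerov [9], Tracy–Widom [11] and Johansson [8]. Houdré and Litherland [7] treated it using Donsker's theorem. Two independent binary words were treated by Houdré, Lember and Matzinger [6]. I know of two proofs for two words and general $m$.

* Breton and Houdré [2] maximize over the numbers of letters $1,\dots,m-1$ in the subsequence. These numbers range over a random set. Their proof computes the laws of letter counts between stopping times, proves exponential bounds for them, replaces the random set by a deterministic one, and examines its boundary.
* Deslandes and Houdré [3] gave the simplest earlier proof, which covers two independent words with arbitrary letter distributions. They maximize a sum of minima over two sets of cut points, one for each word. The domain is now deterministic, but it has twice the dimension of $\Delta$. Their passage to the limit uses a Hölder-type estimate from Hoeffding's inequality and an auxiliary optimization over small displacements of the cut points.

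**What is new.** The main contribution is the proof in Section 2. We fix a target length $\ell$ and ask whether some weakly increasing word of that length fits into both words. The candidates form a deterministic grid in $\Delta$ itself. A single identity, (3) below, tells us both whether a candidate fits and where its cut points lie. There is no random constraint set, concentration inequality, auxiliary optimization or boundary case.

Two ingredients are classical. Greedy embedding of a subsequence is folklore, and is also used in [2]. Trading a count for a waiting time is the device behind the central limit theorem for renewal processes [4].

Section 3 is not needed for Theorem 1. It shows that the method remains short in the generality of [3], and extends to any number of words.

## 2. Proof of Theorem 1

Extend every continuous path $f:[0,1]\to\mathbb R^m$ by $f(s)=f(1)$ for $s>1$. Write $|\cdot|$ for the maximum norm on vectors, $\|f\|=\sup_s|f(s)|$, and $\omega(f,\delta)=\sup_{|s-s'|\le\delta}|f(s)-f(s')|$. For $t\in[0,\infty)^{m+1}$ put
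$$F(f,t)=\sum_{i=1}^m\big(f_i(t_i)-f_i(t_{i-1})\big),$$
and let
$$\Phi(f,g)=\max_{t\in\Delta}\min\{F(f,t),F(g,t)\}.$$
The map $\Phi$ is Lipschitz for the uniform norm.

**Step 0. Donsker's theorem.** We use the following standard form. The polygonal partial-sum process of i.i.d. centred square-integrable vectors, divided by $\sqrt n$, converges in law in the uniform topology to a Brownian motion with the same covariance. (See [1, Theorem 8.2]. The vector case follows from coordinatewise tightness and the multivariate central limit theorem.)

Thus each of $S^X$ and $S^Y$ converges to a Brownian motion with covariance matrix $(\delta_{ij}-1/m)$. Moreover
$$(S^X,S^Y)\Longrightarrow(W^X,W^Y).\tag{2}$$
For i.i.d. pairs this is Donsker's theorem in $\mathbb R^{2m}$, and in the more general case it is the hypothesis. For an arbitrary joint law the pair is tight, so we pass to a further subsequence along which (2) holds.

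Let $\beta_1$ be a standard real Brownian motion independent of $(W^X,W^Y)$. Then $B_1=W^X+m^{-1/2}\beta_1\,(1,\dots,1)$ is a standard Brownian motion. Since $\sum_iW_i^X=0$, we have $W^X_i=B_1^{(i)}-\frac1m\sum_jB_1^{(j)}$. Define $B_2$ likewise, taking $\beta_2=\beta_1$ if $X=Y$ and an independent copy otherwise. By telescoping, the right side of (1) is $\Phi(W^X,W^Y)$.

**Step 1. The identity.** Fix $x\in\mathbb R$ and put
$$\ell=\lceil a+x\sqrt a\,\rceil,\qquad x_n=(\ell-a)/\sqrt a,$$
with $n$ so large that $\ell\ge1$. Then $x_n\to x$ and $\ell/a\to1$.

A weakly increasing word of length $\ell$ is coded by integers $0=k_0\le k_1\le\dots\le k_m=\ell$, the letter $i$ occurring $k_i-k_{i-1}$ times. Let $K$ be the set of these vectors $k$.

Let $S$ be $S^X$ or $S^Y$, and put $C_i(s)=as+\sqrt a\,S_i(s)$ for $s\ge0$. For $j\le n$, $C_i(j/n)$ is the number of $i$'s among the first $j$ letters of the corresponding word. The function $C_i$ is continuous, nondecreasing and unbounded. So for $k\in K$ we can define $\tau=\tau(k)$ by $\tau_0=0$ and
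$$\tau_i=\min\{s\ge\tau_{i-1}:\ C_i(s)-C_i(\tau_{i-1})=k_i-k_{i-1}\}.$$
Summing these equations over $i\le j$ gives
$$k_j=a\tau_j+\sqrt a\,\sum_{i=1}^{j}\big(S_i(\tau_i)-S_i(\tau_{i-1})\big),\qquad 0\le j\le m.\tag{3}$$

**Step 2. Which candidates fit.** The times $\tau_i$ describe the greedy scan, which matches each letter of the candidate $k$ at the first available position. If the scan completes the letters $1,\dots,i$ within the first $n$ positions, it does so at position $n\tau_i$. If it does not, then $\tau_i>1$. By induction, no embedding places a letter earlier than the greedy scan does. Hence the candidate is a subsequence of the first $n$ letters if and only if $\tau_m\le1$.

By (3) with $j=m$, the condition $\tau_m\le 1$ is the same as $F(S,\tau(k))\ge x_n$. Therefore
$$L_n\ge\ell\iff M_n:=\max_{k\in K}\min\big\{F(S^X,\tau^X(k)),\,F(S^Y,\tau^Y(k))\big\}\ge x_n.\tag{4}$$

**Step 3. Where the cut points lie.** As $t$ ranges over $\Delta$, the vector $k=\lfloor\ell t\rfloor$, rounded coordinatewise, ranges over all of $K$. For such a pair $t,k$ we have
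$$\Big|\tau(k)-\frac ka\Big|\le\frac{2m\|S\|}{\sqrt a},\qquad\Big|\frac ka-\frac k\ell\Big|\le\Big|\frac\ell a-1\Big|,\qquad\Big|\frac k\ell-t\Big|\le\frac1\ell,$$
the first inequality by (3). So both $\tau^X(k)$ and $\tau^Y(k)$ lie within
$$\delta_n:=\frac{2m(\|S^X\|+\|S^Y\|)}{\sqrt a}+\Big|\frac\ell a-1\Big|+\frac1\ell$$
of $t$. Comparing the two maxima term by term, we get
$$|M_n-\Phi(S^X,S^Y)|\le2m\max\{\omega(S^X,\delta_n),\,\omega(S^Y,\delta_n)\}.\tag{5}$$

**Step 4. Conclusion.** By (2), $\|S^X\|$ and $\|S^Y\|$ are bounded in probability, so $\delta_n\to0$ in probability. The function $\omega$ is jointly continuous and $\omega(f,0)=0$. Hence, again by (2), the right side of (5) tends to $0$ in probability. It follows that $M_n\Rightarrow Z:=\Phi(W^X,W^Y)$. By (4), whenever $\mathbb P(Z=x)=0$,
$$\mathbb P\Big(\frac{L_n-a}{\sqrt a}\ge x\Big)=\mathbb P(L_n\ge\ell)=\mathbb P(M_n\ge x_n)\longrightarrow\mathbb P(Z\ge x).$$
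This is (1). ∎

**Remark (arbitrary joint laws need subsequences).** Let $X'$ be an independent copy of $X$. Put $Y_j=X_j$ when $r!<j\le(r+1)!$ with $r$ even, and $Y_j=X'_j$ for all other $j$. For $n=(r+1)!$, the first $r!$ letters contribute $o_{\mathbb P}(1)$ to the paths. So the limit is $\Phi(W,W)$ along even $r$ and $\Phi(W,W')$ along odd $r$, where $W,W'$ are independent copies of $W^X$. These laws differ, because $\Phi(W,W)$ is not constant and $\Phi(W,W')\le\min\{\Phi(W,W),\Phi(W',W')\}$.

## 3. Several words with different letter distributions

Consider random sequences $X^1,\dots,X^d$ in $\{1,\dots,m\}$, and probability vectors $p^1,\dots,p^d$ with positive entries. Now $L_n$ is the greatest length of a weakly increasing subsequence common to all $d$ prefixes of length $n$. Let $R^w$ be the polygonal path with vertices
$$R^w_i(j/n)=\frac1{\sqrt n}\sum_{r=1}^j\Big(\frac{\mathbf 1_{\{X^w_r=i\}}}{p_i^w}-1\Big).$$
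We assume only that
$$(R^1,\dots,R^d)\Longrightarrow(W^1,\dots,W^d)\quad\text{in the uniform topology.}\tag{6}$$
For independent sequences of i.i.d. letters with laws $p^w$, this holds by Donsker's theorem. The $W^w$ are then independent Brownian motions with covariance matrices $(\delta_{ij}/p_i^w-1)$.

Let $P_q$ be the set of probability vectors in $\mathbb R^q$. Von Neumann's minimax theorem states that, for every real $d\times m$ matrix $A$,
$$\max_{u\in P_m}\min_{y\in P_d}y\cdot Au=\min_{y\in P_d}\max_{u\in P_m}y\cdot Au.$$
Define
$$v=\min_{u\in P_m}\max_w\sum_i\frac{u_i}{p_i^w},\qquad H_{wi}=v-\frac1{p_i^w},\qquad t^w_j(u)=\frac1v\sum_{i=1}^j\frac{u_i}{p_i^w}\quad(0\le j\le m),$$
$$U=\{u\in P_m:Hu\ge0\},\qquad V=\{y\in P_d:H^{\mathsf T}y\le0\},$$
where the inequalities are coordinatewise. Thus $v$ is the value of the matrix game $(1/p_i^w)$, and $U,V$ are its two sets of optimal strategies. They are compact, and nonempty by the minimax theorem.

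**Theorem 2.** *Under (6),*
$$\frac{vL_n-n}{\sqrt n}\ \Longrightarrow\ Z:=\max_{u\in U}\ \min_{y\in V}\ \sum_{w=1}^d y_w\,F\big(W^w,t^w(u)\big).$$

For two independent i.i.d. words, the limit law was found in [3, Theorem 2.1], where it is described through three cases. To my knowledge, the single formula above is new, as is the result for three or more words with different laws.

For example, suppose that all $p^w$ equal $p$. Then $v=1/p_{\max}$, $V=P_d$, and $U$ consists of the laws supported on the most likely letters. This is the case conjectured in [2, Section 5] and proved for two words in [3].

The proof needs one lemma. It is a variant of the formula for the derivative of the value of a game, due to Gross [5] and Mills [10].

**Lemma.** *For continuous $G:P_m\to\mathbb R^d$, let $M(\lambda)=\max_{u\in P_m}\min_w\,(G(u)+\lambda Hu)_w$. Then*
$$\lim_{\lambda\to\infty}M(\lambda)=\max_{u\in U}\min_{y\in V}\,y\cdot G(u).$$

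*Proof. Upper bound.* Let $c=\max|G|$. Testing a point of $U$ gives $M(\lambda)\ge-c$. A maximizer $u_\lambda$ therefore satisfies $(Hu_\lambda)_w\ge-2c/\lambda$ for all $w$, so every limit point of $u_\lambda$ lies in $U$. For each $y\in V$,
$$M(\lambda)\le y\cdot\big(G(u_\lambda)+\lambda Hu_\lambda\big)\le y\cdot G(u_\lambda).$$
By compactness, $\limsup M(\lambda)\le\max_{u\in U}\min_{y\in V}y\cdot G(u)$.

*Lower bound.* Fix $u\in U$. For $\lambda\ge1$ and $z\in P_m$, put $u'=(1-\lambda^{-1/2})u+\lambda^{-1/2}z$. Then $\lambda Hu'\ge\sqrt\lambda\,Hz$, and $G(u')=G(u)+o(1)$ uniformly in $z$. The minimax theorem for the matrix $(G_w(u)+\sqrt\lambda H_{wi})$ gives
$$M(\lambda)+o(1)\ \ge\ \max_{z\in P_m}\min_{y\in P_d}y\cdot\big(G(u)+\sqrt\lambda\,Hz\big)=\min_{y\in P_d}\big(y\cdot G(u)+\sqrt\lambda\,h(y)\big),$$
where $h(y)=\max_i(H^{\mathsf T}y)_i\ge y\cdot Hu\ge0$. The continuous function $h$ vanishes exactly on $V$, so it is bounded away from zero outside any neighbourhood of $V$. Hence the last minimum tends to $\min_{y\in V}y\cdot G(u)$. Now maximize over $u\in U$. ∎

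*Proof of Theorem 2.* For each $n$, the paths $R^w$ determine the $d$ prefixes, and hence $L_n$. By Skorokhod's representation theorem [1, Theorem 6.7], we may therefore assume that the convergence (6) is almost sure.

Fix $x$, and put $\ell=\lceil(n+x\sqrt n)/v\rceil$ and $x_n=(v\ell-n)/\sqrt n$, so that $x_n\to x$. Code a weakly increasing word of length $\ell$ by its vector of letter frequencies $u\in P_m\cap\ell^{-1}\mathbb Z^m$. Define the greedy times $\tau^w=\tau^w(u)$ as in Step 1, using the counting functions
$$C_i^w(s)=p_i^w\big(ns+\sqrt n\,R_i^w(s)\big).$$
Then $C_i^w(\tau_i^w)-C_i^w(\tau_{i-1}^w)=\ell u_i$. Dividing by $p_i^w$ and summing gives the analogue of (3):
$$v\ell\,t_j^w(u)=n\tau_j^w+\sqrt n\sum_{i=1}^j\big(R_i^w(\tau_i^w)-R_i^w(\tau_{i-1}^w)\big).\tag{7}$$

The candidate fits into word $w$ exactly when $\tau^w_m\le1$. Since $v\,t_m^w(u)=v-(Hu)_w$, equation (7) with $j=m$ gives
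$$L_n\ge\ell\iff M_n:=\max_{u\in P_m\cap\ell^{-1}\mathbb Z^m}\ \min_w\Big(F(R^w,\tau^w(u))+\frac\ell{\sqrt n}(Hu)_w\Big)\ge x_n.$$

As $v\ell/n\to1$, equation (7) also shows that $\tau^w(u)-t^w(u)\to0$ uniformly in $u$. Hence $F(R^w,\tau^w(u))=G_w(u)+o(1)$ uniformly in $u$, where $G_w(u)=F(W^w,t^w(u))$ is continuous on $P_m$.

Every point of $P_m$ is within $1/\ell$ of a grid point. Such a displacement changes $G(u)$ by $o(1)$ and $\ell n^{-1/2}Hu$ by $O(n^{-1/2})$. Thus $M_n=M(\ell/\sqrt n)+o(1)$, and the lemma gives $M_n\to Z$ almost surely. Whenever $\mathbb P(Z=x)=0$, we conclude that
$$\mathbb P\big((vL_n-n)/\sqrt n\ge x\big)=\mathbb P(M_n\ge x_n)\longrightarrow\mathbb P(Z\ge x).\qquad∎$$
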